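\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,natbib}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ff}{{\sf f}}
\newcommand{\pp}{{\sf p}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\mmse}{\mathrm{mmse}}
\newcommand{\epr}{\hfill$\blacksquare$\par\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}
\title{\bf Exact constants in sparse estimation and\\ aggregation with arbitrary design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Gaussian regression with fixed design, where the goal is to predict as well as the best linear combination of $M$ given functions under $\ell_0$ and $\ell_1$ constraints. The Exponential Screening estimator of Rigollet and Tsybakov solves this problem up to constant factors, and it is known to be optimal for designs with a restricted isometry property. We remove both restrictions. For every design we construct one estimator that attains the minimax excess risk of that design, simultaneously over all intersections of $\ell_0$ and $\ell_1$ balls, with constant one and an additive term of lower order. A version in deviation is also given. We then compute the leading term of this minimax value for the least favorable design of rank $R$ in the sparse regime, except when the three terms of the classical rate are all of the same order. For $s$-sparse combinations, $s=o(M)$, it equals $\frac{\sigma^2R}{n}\{1-(s/M)^{2s/R}\}$. In particular, the constant $2$ of the Gaussian sequence model is valid for all designs, and we give an explicit estimator that achieves it. For $\ell_1$ balls and large rank, aggregation turns out to be twice as costly as estimation.
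\end{abstract}

\noindent{\bf Mathematics Subject Classifications:} Primary 62G08, Secondary 62C20, 62J05.

\noindent{\bf Key Words:} High-dimensional regression, aggregation, sparsity oracle inequalities, exact minimax constants, adaptation, Gaussian width.

\section{Introduction}

A sparsity oracle inequality (SOI) compares the risk of an estimator with the error of the best sparse linear combination $\ff_\theta$ of $M$ given functions. For $n$ observations with Gaussian noise of variance $\sigma^2$, \citet{RT11} proved that their Exponential Screening ({\sc es}) estimator satisfies a SOI with leading constant $1$ for every normalized design. If $\theta$ has at most $s$ non-zero entries, $|\theta|_1\le\delta$, and the design has rank $R$, then their remainder term is, apart from additive terms of order $\sigma^2\log(1+eM)/n$,
\begin{equation}\label{RT}
\frac{\sigma^2}{n}\min\Big\{R,\ 9s\log\Big(1+\frac{eM}{s}\Big),\ 11\rho\sqrt{\log\Big(1+\frac{3eM}{\rho}\Big)}\Big\},\qquad \rho=\frac{\delta\sqrt n}{\sigma}.
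\end{equation}
They also showed that this order cannot be improved for designs with a restricted isometry property. The result has since been extended to $\ell_q$ balls \citep{WPGY14}, to bounds in deviation \citep{DRXZ14,Bel18} and to affine estimators \citep{DS12,Bel18,Pen26}. Optimality in these papers is understood up to constants and for a worst-case design. Two questions remain.

The first concerns the exact size of the remainder. In the Gaussian sequence model, the minimax risks on the two balls are asymptotically $\sigma^2/n$ times $2s\log(M/s)$ and $\rho\sqrt{2\log(M/\rho)}$ \citep{DJHS92,DJ94}. The constant $2$ is also known for designs that are close to orthogonal on sparse vectors \citep{SC16,BZ21,GGWM24}. For arbitrary designs, the best constant that we know of is $4$. It comes from the inequality of \citet{LB06} on which {\sc es} is based. The transition between the sparse rate and the rank is known only in order \citep[see also][]{Ver12}.

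The second question concerns a given design, for which \eqref{RT} may be far too large. For a single known constraint and a well-specified model, \citet{Zha13} attains the design-dependent minimax risk up to a logarithmic factor, and \citet{Ney23} characterizes its order for bounded convex sets. One would like a single estimator that is exactly minimax for the design at hand, whatever $s$ and $\delta$ are.

\medskip
Our results are as follows.
\begin{itemize}
\item[(i)] We introduce an explicit estimator, called \emph{Progressive Screening}, whose SOI has leading constant $1$ and the constants $2$ and $2\sqrt2$, asymptotically, in place of $9$ and $11$ in \eqref{RT} (Theorem~\ref{TH:ps}).
\item[(ii)] We find the exact dependence on the rank. Theorem~\ref{TH:up} gives non-asymptotic upper bounds for all designs, and Theorem~\ref{TH:low} shows that they are attained up to a factor $1+o(1)$. This yields exact constants of aggregation (Section~\ref{SEC:univ}).
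\item[(iii)] For every design, with no assumption, one estimator attains the minimax value of that design for all $s$ and $\delta$ at once, up to a term of lower order. A similar result holds in deviation (Theorem~\ref{TH:ada}).
\end{itemize}
Result (iii) covers the whole range of parameters. The closed formulas in (ii) do not: they concern the sparse regime, and when the three terms in \eqref{RT} are all of the same order we prove them only within a factor $4/3$ for estimation and $3$ for aggregation. We assume throughout that $\sigma$ is known, and we make no claim of computational efficiency.

Section~\ref{SEC:not} sets the notation. Section~\ref{SEC:UB} contains the upper bounds and Section~\ref{SEC:opt} the two optimality theorems. Section~\ref{SEC:univ} applies them to aggregation. The longer proofs are in the appendix.

\section{Model and notation}\label{SEC:not}

We observe $Y_i=\eta(x_i)+\sigma\xi_i$, $i=1,\dots,n$, where the $x_i$ are deterministic and the $\xi_i$ are i.i.d.\ standard Gaussian. Given a dictionary $f_1,\dots,f_M$, we write $\ff_\theta=\sum_j\theta_jf_j$ and $\|f\|^2=n^{-1}\sum_if^2(x_i)$. We denote by $|\cdot|$ the Euclidean norm, by $|\cdot|_1$ the $\ell_1$ norm, by $M(\theta)$ the number of non-zero entries of $\theta$, and by $[\cdot]$ the integer part. The letter $C$ stands for numerical constants, and $\cK$ for the Kullback--Leibler divergence.

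It is convenient to rescale. Set
$$
Y=\sigma^{-1}(Y_i)_i,\qquad \mu=\sigma^{-1}(\eta(x_i))_i,\qquad X=n^{-1/2}(f_j(x_i))_{i,j},\qquad \vt=\sqrt n\,\theta/\sigma .
$$
Then $Y=\mu+\xi$ and $\|\ff_\theta-\eta\|^2=\frac{\sigma^2}{n}|X\vt-\mu|^2$. Thus all the bounds below are to be multiplied by $\sigma^2/n$. The columns of $X$ satisfy $|X_j|=\|f_j\|$, and we call the dictionary \emph{normalized} if $\max_j|X_j|\le1$.

Let $V$ be a subspace of dimension $R$ containing the columns, for instance their span. If $\hat\mu\in V$ depends only on the projection of $Y$ on $V$, then $|\hat\mu-\mu|^2-|X\vt-\mu|^2$ depends on $\mu$ only through its projection. Conversely, the projection of $Y$ is sufficient when $\mu\in V$. We may therefore identify $V$ with $\R^R$ and work in the model $Y=\mu+\xi$, $\xi\sim\cN(0,I_R)$.

For $T\subset\R^R$, let $d(\mu,T)$ be the distance from $\mu$ to $T$. The \emph{minimax risk} and the \emph{minimax excess risk} of $T$ are
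$$
\cR(T)=\inf_{\hat\mu}\sup_{\mu\in T}\E|\hat\mu-\mu|^2,\qquad
\cA(T)=\inf_{\hat\mu}\sup_{\mu\in\R^R}\big\{\E|\hat\mu-\mu|^2-d(\mu,T)^2\big\}.
$$
Thus $\cA(T)$ is the smallest possible remainder in an oracle inequality with leading constant $1$. Both quantities increase with $T$, and $\cR(T)\le\cA(T)\le R$. For an integer $1\le s\le M$ and $0\le\rho\le\infty$, put
$$
T(s,\rho)=\{X\vt:\ M(\vt)\le s,\ |\vt|_1\le\rho\},
$$
and write $\cR(s,\rho)$ and $\cA(s,\rho)$ for the corresponding values. They depend on the dictionary. Finally, for a random vector $\mu$ independent of $\xi$, we set $\mmse(\mu)=\E|\mu-\E[\mu\,|\,\mu+\xi]|^2$.

\section{Progressive Screening and upper bounds}\label{SEC:UB}

\subsection{The estimator}

For a sparsity pattern $\pp\in\{0,1\}^M$ with $|\pp|$ ones, let $\Pi_\pp$ be the orthogonal projector on the span of the selected columns, and let $d_\pp\le|\pp|$ be its rank. Following \citet{RT11}, we use the prior $\pi_\pp\propto(|\pp|/2eM)^{|\pp|}$, with $0^0=1$. Since $\binom Mk\le(eM/k)^k$, its normalizing constant is at most $2$.

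Let $(B_u)_{0\le u\le1}$ be a standard Brownian bridge in $\R^R$ independent of $Y$, and set $Z_u=uY+B_u$. Then $Z_u-u\mu$ is a standard Brownian motion, so that $Z_u$ plays the role of a fraction $u$ of the sample. Fix $\eps\in(0,1)$ and define, for $\eps\le u\le1$,
$$
m_{\pp,u}=\frac{\Pi_\pp Z_u}{u},\qquad
w_{\pp,u}=\pi_\pp\Big(\frac{\eps}{u}\Big)^{d_\pp/2}\exp\Big(\frac{|\Pi_\pp Z_u|^2}{2u}-\frac{|\Pi_\pp Z_\eps|^2}{2\eps}\Big),\qquad
m_u=\frac{\sum_\pp w_{\pp,u}m_{\pp,u}}{\sum_\pp w_{\pp,u}} .
$$
The Progressive Screening estimator is
$$
\hat\mu^{\rm ps}=\frac1{1-\eps}\int_\eps^1\E[m_u\,|\,Y]\,du .
$$
This is a continuous-time form of the progressive mixture rule \citep{Bar87,Yan00,Cat04,JRT08}. The link between logarithmic loss and quadratic risk integrated over noise levels, which we use in the proof, appears in \citet{GSV05} and \citet{GLX06}.

For $\lambda>0$, let $p_\lambda(t)=\lambda^2-(\lambda-|t|)_+^2$ be the minimax concave penalty of \citet{Zha10}, and set
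$$
K_\lambda(\vt)=\sum_{j=1}^Mp_\lambda(\vt_j)+\frac{4M}{\sqrt\eps}\,e^{-\lambda^2/2}+2\log2 .
$$

\begin{thm}\label{TH:ps}
For any dictionary and any $\mu$,
\begin{equation}\label{soi0}
\E|\hat\mu^{\rm ps}-\mu|^2\le\inf_{\vt\in\R^M}\Big\{|X\vt-\mu|^2+\frac{2M(\vt)}{1-\eps}\log\frac{2eM}{\sqrt\eps\,(M(\vt)\vee1)}\Big\}+\frac{2\log2}{1-\eps}.
\end{equation}
If the dictionary is normalized, then also
\begin{equation}\label{soi1}
\E|\hat\mu^{\rm ps}-\mu|^2\le\inf_{\vt\in\R^M,\ \lambda>0}\Big\{|X\vt-\mu|^2+\frac{K_\lambda(\vt)}{1-\eps}\Big\}.
\end{equation}
\end{thm}

\noindent{\sc Proof.} By It\^o's formula, $d\log w_{\pp,u}=\langle m_{\pp,u},dZ_u\rangle-\frac12|m_{\pp,u}|^2du$, that is, $dw_{\pp,u}=w_{\pp,u}\langle m_{\pp,u},dZ_u\rangle$. Hence $S_u=\sum_\pp w_{\pp,u}$ satisfies $S_\eps=1$ and $d\log S_u=\langle m_u,dZ_u\rangle-\frac12|m_u|^2du$. The integrands are bounded by $|Z_u|/u$, so the Brownian integrals have mean zero. Put $r(u)=\E|m_u-\mu|^2$. Taking expectations in $\log S_1\ge\log w_{\pp,1}$ gives
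$$
\int_\eps^1r(u)\,du\le\int_\eps^1\E|m_{\pp,u}-\mu|^2du+2\log\frac1{\pi_\pp}
=(1-\eps)|\Pi_\pp\mu-\mu|^2+d_\pp\log\frac1\eps+2\log\frac1{\pi_\pp}.
$$
If $\pp$ is the support of $\vt$ and $k=M(\vt)$, we obtain
\begin{equation}\label{int0}
\int_\eps^1r(u)\,du\le(1-\eps)|X\vt-\mu|^2+2k\log\frac{2eM}{\sqrt\eps\,(k\vee1)}+2\log2 ,
\end{equation}
and \eqref{soi0} follows from Jensen's inequality.

Since $\log z\le z-1$, the middle term in \eqref{int0} is at most $k\lambda^2+4\eps^{-1/2}Me^{-\lambda^2/2}$. We now use a Maurey-type rounding. Independently for each $j$ with $|\vt_j|<\lambda$, replace $\vt_j$ by $\lambda\,{\rm sign}(\vt_j)$ with probability $|\vt_j|/\lambda$, and by $0$ otherwise. The resulting vector $\vt'$ satisfies
$$
\E|X\vt'-\mu|^2\le|X\vt-\mu|^2+\sum_j|\vt_j|(\lambda-|\vt_j|)_+,\qquad
\lambda^2\,\E M(\vt')=\sum_j\lambda(|\vt_j|\wedge\lambda).
$$
The two sums add up to $\sum_jp_\lambda(\vt_j)$. Averaging \eqref{int0} over $\vt'$ yields
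\begin{equation}\label{int1}
\int_\eps^1r(u)\,du\le(1-\eps)|X\vt-\mu|^2+K_\lambda(\vt),
\end{equation}
which implies \eqref{soi1}. \epr

As $p_\lambda(t)\le\lambda^2\wedge2\lambda|t|$, the theorem gives the remainders $2s\log(M/s)$ and $2\rho\sqrt{2\log(M/\rho)}$, $\rho\ge1$, up to factors $1+o(1)$, when $M/s$ or $M/\rho$ tends to infinity and $\eps\to0$ slowly enough.

\subsection{The effect of the rank}

The rank does more than cap the remainder at $R$. For the $\ell_0$ norm, this can be seen by combining $m_u$ with the part of the sample that it has not used.

\begin{lem}\label{LEM:rank}
Let the dictionary be normalized. For any $K>0$ there is an estimator $\hat\mu$ such that, for all $\mu$ and all $\vt,\lambda$ with $K_\lambda(\vt)\le K$,
$$
\E|\hat\mu-\mu|^2\le|X\vt-\mu|^2+\frac{R}{1-\eps}\big(1-e^{-K/R}\big).
$$
\end{lem}

\noindent{\sc Proof.} Let $q=1-e^{-K/R}$ and $\gamma_u=q(1-u)/(1-\eps)$. By independence of increments, the estimator $m'_u=(1-\gamma_u)m_u+\gamma_u(Z_1-Z_u)/(1-u)$ has risk $(1-\gamma_u)^2r(u)+\gamma_u^2R/(1-u)$. Let $\hat\mu$ be the average of $\E[m'_u\,|\,Y]$ with respect to the probability density $\frac{1-q}{1-\eps}(1-\gamma_u)^{-2}$ on $[\eps,1]$. By Jensen's inequality,
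$$
\E|\hat\mu-\mu|^2\le\frac{1-q}{1-\eps}\Big(\int_\eps^1r(u)\,du+R\int_0^q\frac{\gamma\,d\gamma}{(1-\gamma)^2}\Big).
$$
The last integral equals $q/(1-q)-K/R$. It remains to apply \eqref{int1}. \epr

For the $\ell_1$ norm a different argument is needed. For $a\ge0$, define
$$
F(a)=\frac a2\big(\sqrt{a^2+4}-a\big),\qquad
G(a)=\sup_{0<y<1}G_y(a),\qquad G_y(a)=y-\frac{(y-a\sqrt{1-y})_+^2}{y(1-y)},
$$
and set $F(\infty)=G(\infty)=1$. Note that $F(a)$ is the solution $y$ of $y=a\sqrt{1-y}$. Both functions are nondecreasing, and $F$ is $1$-Lipschitz. Since $G_y(0)<0$ and $G_y'\le2$ wherever $G_y\ge0$, the function $G$ is $2$-Lipschitz. Moreover,
\begin{equation}\label{FG}
\frac a{1+a}\le F(a)\le G(a)\le1\wedge2a .
\end{equation}
As $a\to0$ we have $F(a)\sim a$ and, taking for $y$ large multiples of $a$, $G(a)\sim2a$.

\begin{thm}\label{TH:width}
Let $T\subset\R^R$ be compact, with Gaussian width $w=\E\sup_{z\in T}\langle z,\xi\rangle$. Then
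$$
\cR(T)\le R\,F(w/R),\qquad\cA(T)\le R\,G(w/R).
$$
\end{thm}

Other relations between the width and the risk in the Gaussian sequence model have been studied recently by \citet{PZ26} and \citet{Zad26}. The point here is the exact form of $F$ and $G$.

\medskip
\noindent{\sc Proof.} Let $\mu$ be a random vector with finite support, and let $b=\mu-z$, where $z$ is a point of $T$ closest to $\mu$. Put $a=w/R$ and $B=\E|b|^2/R$. By the minimax theorem (Lemma~\ref{LEM:mm}), it suffices to show that $\mmse(\mu)/R\le B+G(a)$, and that $\mmse(\mu)/R\le F(a)$ when $B=0$.

We use the Knothe--Rosenblatt map. Let $\Gamma_i=\Phi^{-1}(U_i)$, where $\Phi$ is the standard normal distribution function and $U_i$ is the conditional distribution function of the $i$th coordinate $Y_i$ of $Y=\mu+\xi$ given $Y_1,\dots,Y_{i-1}$, evaluated at $Y_i$. Then $\Gamma\sim\cN(0,I_R)$, $\Gamma_i$ is independent of $Y_1,\dots,Y_{i-1}$, and $D_i=\partial\Gamma_i/\partial Y_i>0$. Gaussian integration by parts, first in $\xi_i$ and then in $\Gamma_i$, gives
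$$
\E\,\xi_i\Gamma_i=\E D_i,\qquad \E\,Y_i\Gamma_i=\E D_i^{-1}.
$$
Both identities are justified by Tonelli's theorem, since the maps are increasing. Set $t=R^{-1}\sum_i\E D_i>0$. Then $\E\langle\xi,\Gamma\rangle=Rt$ and, by Jensen's inequality, $\E\langle Y,\Gamma\rangle\ge R/t$.

As $\Gamma$ is a function of $Y$ and $\E|\E[\xi\,|\,Y]|^2=R-\mmse(\mu)$, the Cauchy--Schwarz inequality shows that
$$
\mmse(\mu)/R\le y:=1-t^2 .
$$
We may assume that $y>0$. Since $b$ is independent of $\xi$ and $\E|\Gamma-t\xi|^2=Ry$,
$$
\frac{Ry}{\sqrt{1-y}}=\frac Rt-Rt\le\E\langle\mu,\Gamma\rangle=\E\langle z,\Gamma\rangle+\E\langle b,\Gamma-t\xi\rangle\le Ra+R\sqrt{By}.
$$
Solving for $B$ gives $y-B\le G_y(a)$. If $B=0$, the same display gives $y\le F(a)$. \epr

We now combine the two arguments. For $1\le s\le M$ and $1\le\rho\le\infty$, define
\begin{equation}\label{par}
\lambda=\sqrt{2\log\frac{M}{s\wedge\rho}},\qquad h=\frac{s\lambda^2}{R},\qquad a=\frac{\rho\lambda}{R},\qquad \phi=h-\frac{(h-a)_+^2}{h}.
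\end{equation}
Then $R\phi=s\,p_\lambda(\rho/s)$ and $h\wedge a\le\phi\le h\wedge2a$. The quantities that replace \eqref{RT} are
$$
\Psi_\cR=R\min\{1-e^{-h},\,F(a)\},\qquad \Psi_\cA=R\min\{1-e^{-\phi},\,G(a)\}.
$$

\begin{thm}\label{TH:up}
For any normalized dictionary of rank at most $R$, and any $s$ and $\rho\ge1$ such that $\lambda\ge2$,
$$
\cR(s,\rho)\le(1+C\lambda^{-1/4})\,\Psi_\cR,\qquad \cA(s,\rho)\le(1+C\lambda^{-1/4})\,\Psi_\cA .
$$
\end{thm}
The proof is given in Subsection~\ref{sub:up}.

\section{Discussion of the optimality}\label{SEC:opt}

\subsection{The least favorable dictionary}

Let $\cR^*(s,\rho)$ and $\cA^*(s,\rho)$ be the suprema of $\cR(s,\rho)$ and $\cA(s,\rho)$ over all normalized dictionaries of size $M$ and rank at most $R$, where $1\le R\le M\wedge n$.

\begin{thm}\label{TH:low}
Consider any sequence of parameters $(M,R,s,\rho)$ along which $\lambda\to\infty$ and $\rho/\lambda\to\infty$. The value $\rho=\infty$ is allowed.
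\begin{itemize}
\item[(i)] If $(h,a)$ has no limit point in $(0,\infty)^2$, then
$$
\cR^*(s,\rho)=(1+o(1))\Psi_\cR,\qquad\cA^*(s,\rho)=(1+o(1))\Psi_\cA .
$$
\item[(ii)] In all cases, $\cR^*(s,\rho)\ge(\frac34-o(1))\Psi_\cR$ and $\cA^*(s,\rho)\ge(\frac13-o(1))\Psi_\cA$.
\end{itemize}
\end{thm}

The proof is in Subsection~\ref{sub:low}. The condition in (i) always holds when there is only one constraint, since then $a=\infty$ or $h\to\infty$. Thus, with no restriction on the rank,
$$
\cR^*(s,\infty)\sim\cA^*(s,\infty)\sim R\big\{1-(s/M)^{2s/R}\big\}\qquad\text{as }M/s\to\infty,
$$
and, under the assumptions of the theorem,
$$
\cR^*(M,\rho)\sim R\,F(\rho\lambda/R),\qquad \cA^*(M,\rho)\sim R\,G(\rho\lambda/R).
$$
The condition also holds when the rank is large, in the sense that $h\wedge a\to0$. Then
$$
\cR^*(s,\rho)\sim s\lambda^2\wedge\rho\lambda,\qquad\cA^*(s,\rho)\sim s\lambda^2-s(\lambda-\rho/s)_+^2 .
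$$
For a single constraint, the first expression is the minimax risk of the Gaussian sequence model. Hence, to first order, no normalized design is harder for prediction than an orthogonal one. The second expression is the remainder of Progressive Screening. On $\ell_1$ balls it equals $2\rho\lambda(1+o(1))$, twice the minimax risk. Estimation and aggregation, which share the same rate, therefore have different constants.

\subsection{Optimality for each dictionary}

The next theorem involves neither a worst case nor asymptotics. It needs no assumption on the dictionary, not even normalization.

\begin{thm}\label{TH:ada}
Fix any dictionary.
\begin{itemize}
\item[(i)] There is an estimator $\hat\mu$ such that, for all $1\le s\le M$ and $0\le\rho\le\infty$,
\begin{align*}
\E|\hat\mu-\mu|^2&\le d(\mu,T(s,\rho))^2+\cA(s,\rho)+C\big(1+\cA(s,\rho)\big)^{2/3}&&\text{for all }\mu,\\
\E|\hat\mu-\mu|^2&\le \cR(s,\rho)+C\big(1+\cR(s,\rho)\big)^{2/3}&&\text{for all }\mu\in T(s,\rho).
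\end{align*}
\item[(ii)] For every $\eps\in(0,1]$ there is an estimator $\hat\mu$ such that, for all $\mu$ and $x>0$, with probability at least $1-e^{-x}$,
$$
|\hat\mu-\mu|^2\le\inf_{s,\rho}\big\{d(\mu,T(s,\rho))^2+(1+\eps)\cA(s,\rho)\big\}+\frac{C(1+x)}{\eps^2}.
$$
The infimum can be replaced by $(1+\eps)\cR(s,\rho)$ for any $(s,\rho)$ such that $\mu\in T(s,\rho)$.
\end{itemize}
\end{thm}

By the definition of $\cA$ and $\cR$, no estimator can improve on the main terms in (i), even if it is tuned to $s$ and $\rho$. The price of adaptation involves neither $M$ nor $s$, although the minimax values may be much smaller than $\log M$ and $\log s$.

The proof is in Subsection~\ref{sub:ada}. The idea of obtaining sharp adaptation by aggregating on a small artificial subsample is due to \citet{Nem00}. We add two ingredients. One is a sparsification lemma showing that only polynomially many values of $s$ matter at a given level of risk. The other is a smoothing step that turns bounds in expectation into bounds in deviation.

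\section{Universal aggregation}\label{SEC:univ}

Combining Theorems~\ref{TH:up} and~\ref{TH:ada} and returning to the original units, we obtain the following sharpening of \eqref{RT}.

\begin{cor}\label{COR}
Assume that $\max_j\|f_j\|\le1$. There is an estimator $\hat\theta$ such that, for all $\eta$, $s$ and $\delta$ with $\rho=\delta\sqrt n/\sigma\ge1$ and $\lambda\ge2$,
$$
\E\|\ff_{\hat\theta}-\eta\|^2\le\min_{M(\theta)\le s,\ |\theta|_1\le\delta}\|\ff_\theta-\eta\|^2+\frac{\sigma^2}{n}\Big\{(1+C\lambda^{-1/4})\Psi_\cA+C(1+\Psi_\cA)^{2/3}\Big\}.
$$
\end{cor}

The expression in braces is $(1+o(1))\Psi_\cA$ when $\lambda$ and $R$ tend to infinity. Table~\ref{TAB} lists the resulting constants for the five problems considered by \citet{RT11}: model selection (MS), convex (C), linear (L), subset selection (${\rm L}_D$) and $D$-convex (${\rm C}_D$) aggregation. They are optimal by Theorem~\ref{TH:low}, except for (L), where the value $R$ is classical. For (MS), the same value holds if the oracle is restricted to the $f_j$ themselves. Indeed, for $s=1$ the priors in our lower bound are supported on at most $M$ points of norm at most $\rho$, and these points divided by $\rho$ can be taken as the dictionary.

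\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{r|c|c|c}
Problem&$(s,\delta)$&Any rank&Large rank ($h\wedge a\to0$)\\ \hline\hline
(MS)&$(1,1)$&$R(1-M^{-2/R})$&$2\log M$\\
(C)&$(M,1)$&$R\,G(\rho\lambda/R)$&$2\rho\sqrt{2\log(M/\rho)}$\\
(L)&$(M,\infty)$&$R$&\\
(${\rm L}_D$)&$(D,\infty)$&$R\{1-(D/M)^{2D/R}\}$&$2D\log(M/D)$\\
(${\rm C}_D$)&$(D,1)$&$\Psi_\cA$&$D\lambda^2-D(\lambda-\rho/D)_+^2$
\end{tabular}
\caption{Optimal remainder terms of aggregation, in units of $\sigma^2/n$ and up to factors $1+o(1)$. Except for (L), we assume that $\lambda\to\infty$ and $\rho/\lambda\to\infty$. For (${\rm C}_D$), the entry $\Psi_\cA$ is proved to be optimal under the condition of Theorem~\ref{TH:low}(i).}\label{TAB}
\end{table}

\section{Appendix}

We use three known results. Let $\gamma=\cN(m,\varsigma^2I_R)$.

First, any law $Q$ admits a coupling $(U,U')$ with $\gamma$ such that $\E|U-U'|^2\le2\varsigma^2\cK(Q,\gamma)$ \citep{Tal96}.

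Second, the dual form of this inequality \citep{BG99} states that, for continuous $\psi\ge0$ and $U\sim\gamma$,
\begin{equation}\label{BG}
\E\exp\inf_z\Big\{\psi(z)+\frac{|z-U|^2}{2\varsigma^2}\Big\}\le\exp\E\psi(U).
\end{equation}

Third, if $\E|\mu|^2<\infty$, the mutual information $I(\mu;\sqrt u\,\mu+\xi)$ has derivative $\mmse(\sqrt u\,\mu)/(2u)$ in $u$, and this derivative is nonincreasing \citep{GSV05}.

\subsection{Lemmas for the upper bounds}

We start with a standard form of the minimax theorem.

\begin{lem}\label{LEM:mm}
Let $D\subset\R^R$ be nonempty and $c:D\to\R$. If $\mmse(\mu)\le\E c(\mu)$ for every random vector $\mu$ with finite support in $D$, then some estimator has risk at most $c(\mu)$ at every $\mu\in D$.
\end{lem}

\noindent{\sc Proof.} Fix $\mu_0\in D$. For a finite set $D_0\subset D$ containing $\mu_0$ and for $\tau>0$, consider the estimators with risk at most $c+\tau$ on $D_0$. This set is nonempty: otherwise, a hyperplane separating $c+\tau$ from the convex set of vectors that dominate a risk vector would give a prior contradicting the assumption. It is convex and bounded in $L^2(\cN(\mu_0,I_R))$, and closed by Fatou's lemma, hence weakly compact. These sets have the finite intersection property, so they have a common element. \epr

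Call $T$ star-shaped if $tT\subset T$ for $0\le t\le1$. All the sets $T(s,\rho)$ are star-shaped. For an estimator $\hat\mu$ and $v\ge1$, write $\hat\mu^v(y)=\sqrt v\,\hat\mu(y/\sqrt v)$. If $T$ is star-shaped, then $T\subset\sqrt v\,T$, and therefore
\begin{equation}\label{scale}
\begin{gathered}
\text{a risk bound $d(\mu,T)^2+k$ for $\hat\mu$ at noise variance $1$ gives}\\
\text{the risk bound $d(\mu,T)^2+vk$ for $\hat\mu^v$ at noise variance $v$.}
\end{gathered}
\end{equation}
The same holds for bounds restricted to $\mu\in T$.

The next lemma applies the $Q$-aggregation method of \citet{DRZ12} to randomly perturbed estimators.

\begin{lem}\label{LEM:agg}
Let $(\hat\mu_j)$ be a countable family of estimators with prior $(\pi_j)$, and let $0<\eps\le1$. There is an estimator $\hat\mu$ such that, for all $j$, $\mu$ and $\mu'$,
$$
\E\exp\Big\{\frac{\eps^2}{32}\big(|\hat\mu(\mu+\xi)-\mu|^2-\Delta\big)\Big\}\le1,
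$$
where
$$
\Delta=\E\big|\hat\mu_j(\mu'+\sqrt{1+2\eps}\,\xi)-\mu\big|^2+\frac8\eps\log\frac1{\pi_j}+\frac8{\eps^2}|\mu-\mu'|^2 .
$$
In particular, $\E|\hat\mu-\mu|^2\le\Delta$.
\end{lem}

\noindent{\sc Proof.} Let $\zeta\sim\cN(0,I_R)$ be independent of $Y$. The vectors $U=Y+\sqrt\eps\,\zeta$ and $Z=Y-\zeta/\sqrt\eps$ are independent, with mean $\mu$ and variances $1+\eps$ and $1+1/\eps$ per coordinate. Given $U$, let $\nu_0$ be the law of $\hat\mu_J(U')$, where $J\sim\pi$ and $U'\sim\cN(U,\eps I_R)$ are independent. Put $\beta=4(1+1/\eps)$ and $H_g(f)=|Z-f|^2-\frac12|f-g|^2$. The function
$$
g\mapsto\log\int e^{-H_g(f)/\beta}\,\nu_0(df)
$$
is finite, smooth and strongly convex. Let $\hat f$ be its minimizer, and let $\hat\nu\propto e^{-H_{\hat f}/\beta}\nu_0$. The first order condition says that $\hat f$ is the mean of $\hat\nu$.

We first work conditionally on $U$. Let $\nu$ be a fixed law with mean $\bar f$ and finite second moment. By the Gibbs variational principle,
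$$
\int H_{\hat f}\,d\hat\nu+\beta\cK(\hat\nu,\nu_0)\le\int H_{\hat f}\,d\nu+\beta\cK(\nu,\nu_0).
$$
Expanding the squares, we get
\begin{multline*}
|\hat f-\mu|^2\le|\bar f-\mu|^2+\frac12\int|f-\bar f|^2d\nu+\beta\cK(\nu,\nu_0)\\
+\int\Big(2\langle Z-\mu,f-\bar f\rangle-\frac12|f-\bar f|^2\Big)d\hat\nu-\beta\cK(\hat\nu,\nu_0).
\end{multline*}
The first two terms on the right sum to at most $\int|f-\mu|^2d\nu$. The second line is at most $\beta\log W$, where
$$
W=\int\exp\Big\{\frac1\beta\Big(2\langle Z-\mu,f-\bar f\rangle-\frac12|f-\bar f|^2\Big)\Big\}\,d\nu_0 ,
$$
and $\E[W\,|\,U]=1$ by the choice of $\beta$.

Take for $\nu$ the law of $\hat\mu_j(z+\sqrt\eps\,\xi)$, with $z\in\R^R$, and put $\psi(z)=\int|f-\mu|^2d\nu$. We may assume that $\Delta<\infty$, in which case $\psi$ is finite and continuous. Let $\tilde U=U+\mu'-\mu$. Then
$$
\cK(\nu,\nu_0)\le\log\frac1{\pi_j}+\frac{|z-U|^2}{2\eps}\le\log\frac1{\pi_j}+\frac{|\mu-\mu'|^2+|z-\tilde U|^2}{\eps},
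$$
so that
$$
\E\big[e^{|\hat f-\mu|^2/\beta}\,\big|\,U\big]\le\exp\Big(\log\frac1{\pi_j}+\frac{|\mu-\mu'|^2}{\eps}+\inf_z\Big\{\frac{\psi(z)}\beta+\frac{|z-\tilde U|^2}{\eps}\Big\}\Big).
$$
Raise this to the power $\alpha=\eps/(2+2\eps)$, use Jensen's inequality on the left, and apply \eqref{BG} to $\tilde U\sim\cN(\mu',(1+\eps)I_R)$. Since $\E\psi(\tilde U)$ is the first term of $\Delta$ and $\beta\le8/\eps$, we obtain $\E\exp\{\frac\alpha\beta(|\hat f-\mu|^2-\Delta)\}\le1$. Finally, $\alpha/\beta\ge\eps^2/32$, and by convexity the bound passes to $\hat\mu=\E[\hat f\,|\,Y]$. \epr

The last lemma is a Maurey-type bound in which the number of terms is controlled by the minimax risk instead of the $\ell_1$ radius.

\begin{lem}\label{LEM:sp}
Let $k\ge1$ be an integer and $d=7k$. Suppose that $s\ge d^4$ and $\cR(s,\rho)\le k$. Then every $y\in T(M,\rho)$ is the mean of a random vector $y'\in T(d^4,\rho)$ with $\E|y'-y|^2\le1$.
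\end{lem}

\noindent{\sc Proof.} We may assume that $\rho<\infty$. We claim that there is a subspace $L$ with $\dim L<d$ and $\rho\,d(X_j,L)\le d^{3/2}$ for all $j$. This is clear if $X$ has rank less than $d$. Otherwise, choose $d$ columns spanning a parallelepiped of maximal volume. Let $\tau>0$ be the smallest distance from one of them to the span of the other $d-1$, and let $L$ be that span. By maximality, $d(X_j,L)\le\tau$ for all $j$.

Any vector $z$ in the span of the $d$ columns has coefficients bounded by $|z|/\tau$. If $\rho\tau\ge d^{3/2}$, it follows that $T(d,\rho)$ contains a $d$-dimensional ball of radius $\sqrt d$ centered at $0$, and thus an isometric copy of $\{-1,1\}^d$. Under the uniform prior on this cube, any estimator misses each sign with probability at least $\Phi(-1)>1/7$. Hence $\cR(d,\rho)>k$, a contradiction. The claim follows.

Now consider the polytope of probability weights on the points $\pm\rho X_j$ whose barycenter has the same projection on $L$ as $y$. It is defined by at most $d$ equality constraints, so each of its vertices has at most $d$ non-zero entries. The weights that represent $y$ are a mixture of these vertices. Thus $y$ is the mean of a random $y_1\in T(d,\rho)$ with $y_1-y\perp L$, and $\E|y_1-y|^2\le d^3$ by the claim. Take for $y'$ the average of $d^3$ independent copies of $y_1$. \epr

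\subsection{Proof of Theorem~\ref{TH:up}}\label{sub:up}

By concavity, $\sum_jp_\lambda(\vt_j)\le R\phi$ whenever $M(\vt)\le s$ and $|\vt|_1\le\rho$. Also, $Me^{-\lambda^2/2}=s\wedge\rho$ and $R\phi\ge\lambda(s\wedge\rho)\ge\lambda$. With $\eps=1/\lambda$ we get $K_\lambda(\vt)\le(1+6\lambda^{-1/2})R\phi$. Lemma~\ref{LEM:rank} and the concavity of $t\mapsto1-e^{-t}$ yield
$$
\cR(s,\rho)\le\cA(s,\rho)\le(1+C\lambda^{-1/2})R(1-e^{-\phi}).
$$
Since $\phi\le h$, it remains to prove the bounds involving $F$ and $G$.

If $a>\lambda^{1/4}$, they follow from $\cA\le R$ and \eqref{FG}. Assume that $a\le\lambda^{1/4}$, and let $T'=\{X\vt:|\vt|_1\le\rho,\ \max_j|\vt_j|\le\lambda^2\}$. For a standard Gaussian variable $g$ we have $\E(|g|-\lambda)_+\le\lambda^{-2}e^{-\lambda^2/2}$. Hence the width of $T'$ is at most
$$
\rho\lambda+\lambda^2\sum_j\E\big(|\langle X_j,\xi\rangle|-\lambda\big)_+\le\rho\lambda+\rho .
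$$
By Theorem~\ref{TH:width} and the Lipschitz properties of $F$ and $G$, we get $\cR(T')\le RF(a)+\rho$ and $\cA(T')\le RG(a)+2\rho$.

Rounding $\vt/\lambda^2$ towards zero shows that $T(M,\rho)$ is covered by the translates $\lambda^2Xz+T'$, where $z\in\mathbb Z^M$ and $|z|_1\le k_0=[\rho/\lambda^2]$. Their number is at most $\binom{2M+k_0}{k_0}$, whose logarithm is at most $\rho\lambda^{-2}\log(e+2eM\lambda^2/\rho)\le C\rho$. Apply Lemma~\ref{LEM:agg}, with $\eps=\lambda^{-1/2}$, $\mu'=\mu$ and the uniform prior, to the translates of a minimax estimator for $T'$ rescaled as in \eqref{scale}. Since $RG(a)\le2\rho\lambda$, we obtain
$$
\cR(s,\rho)\le RF(a)+C\rho\sqrt\lambda,\qquad\cA(s,\rho)\le RG(a)+C\rho\sqrt\lambda .
$$
Finally, $\rho\sqrt\lambda=Ra/\sqrt\lambda\le(1+a)RF(a)/\sqrt\lambda\le2\lambda^{-1/4}RF(a)$, and $F\le G$. \epr

\subsection{Proof of Theorem~\ref{TH:ada}}\label{sub:ada}

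For integers $k\ge1$ and $1\le s\le(7k)^4\wedge M$, let $T^\cA_{k,s}$ be the union of the sets $T(s,\rho)$ over all $\rho$ with $\cA(s,\rho)\le k$. Define $T^\cR_{k,s}$ in the same way. These unions are nested and star-shaped. Applying Lemma~\ref{LEM:mm} and passing to the limit in $\rho$ for each finitely supported prior, we find an estimator with risk at most $d(\mu,T^\cA_{k,s})^2+k$ everywhere, and another with risk at most $k$ on $T^\cR_{k,s}$. Denote all these estimators by $\hat\mu_j$. There are at most $2(7k)^4$ of them at level $k$, so there is a prior with $\log(1/\pi_j)\le C(1+\log k)$.

Fix $\mu$, $s$ and $\rho$. For the bounds involving $\cA$, set $k=[\cA(s,\rho)]+1$ and $b=d(\mu,T(s,\rho))^2$. For those involving $\cR$, where $\mu\in T(s,\rho)$, set $k=[\cR(s,\rho)]+1$ and $b=0$. Let $s'=s\wedge(7k)^4$. By Lemma~\ref{LEM:sp}, in both cases $d(\mu,T(s',\rho))^2\le b+1$. Moreover, $T(s',\rho)$ is contained in $T^\cA_{k,s'}$ in the first case and in $T^\cR_{k,s'}$ in the second.

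Take $\mu'=\mu$ in the first case. In the second, take $\mu'\in T(s',\rho)$ with $|\mu'-\mu|\le1$. By \eqref{scale}, there is an index $j$ at level $k$ such that
\begin{equation}\label{cand}
\E|\hat\mu^v_j(\mu'+\sqrt v\,\xi)-\mu|^2\le b+vk+C\sqrt k,\qquad1\le v\le e^2 .
\end{equation}

To prove (ii), apply Lemma~\ref{LEM:agg} to the family $(\hat\mu_j^{1+2\eps})$. Since $\sqrt k+\eps^{-1}\log k\le2\eps k+C\eps^{-2}$, we get $\Delta\le b+(1+C\eps)k+C\eps^{-2}$. Markov's inequality gives the result after $\eps$ is divided by a constant. The infimum in (ii) is deterministic, so no union bound is needed.

To prove (i), we iterate. Let $I=R+3$, $\eps_i=2^{-i}$ and $v_i=\prod_{l=i}^{I-1}(1+2\eps_l)$ for $1\le i\le I$. Then $v_I=1$ and $v_i\le e^{4\eps_i}\le e^2$. We construct estimators $E_i$ for the noise variance $v_i$, starting from $E_1=0$. To obtain $E_{i+1}$, apply Lemma~\ref{LEM:agg}, rescaled to the noise variance $v_{i+1}$ and with $\eps=\eps_i$, to the following family: $E_i$ with weight $1-\eps_i^2$, and each $\hat\mu_j^{v_i}$ with weight $\eps_i^2\pi_j$. Let $r_i$ be the risk of $E_i$ at $\mu$. Comparing with $E_i$, and then using \eqref{cand}, we get
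$$
r_{i+1}\le r_i+C\eps_i,\qquad
r_{i+1}\le b+k+C\Big(\eps_ik+\sqrt k+\frac{i+\log k}{\eps_i}+\frac1{\eps_i^2}\Big).
$$
Use the second bound at the index $i$ such that $2^{i-1}\le k^{1/3}<2^i$, and the first bound afterwards. This index is less than $I$ because $k\le R+1$. We conclude that $r_I\le b+k+Ck^{2/3}$, so $\hat\mu=E_I$ has the required properties. \epr

\subsection{Lemmas for the minimax lower bound}

We look for sparse priors under which $Y$ is nearly Gaussian. Let $\bg=(g_{l,j})$, $l\le k$, $j\le N$, be an array of i.i.d.\ $\cN(0,I_R)$ vectors, and take the unit vectors $X_{l,j}=g_{l,j}/|g_{l,j}|$ as the dictionary. The vector $\mu$ uses one column from each of the $k$ blocks, as in the sparse superposition codes of \citet{JB14} and \citet{VST14}. Passing from mutual information to the Bayes risk is familiar from the all-or-nothing phenomenon \citep{RXZ19}. Below, $\mmse(\cdot\,|\,\bg)$ and $I(\cdot\,;\cdot\,|\,\bg)$ are computed given $\bg$ and then averaged over $\bg$.

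\begin{lem}\label{LEM:info}
Suppose that $P>0$ stays bounded, $\E|\mu|^2=(1+o(1))RP$, and
\begin{equation}\label{cap}
I(\mu;\mu+\xi\,|\,\bg)\ge\frac R2\log(1+P)-o(RP).
\end{equation}
Then, for each fixed $t\in(0,1)$,
\begin{equation}\label{mm}
\mmse(\sqrt t\,\mu\,|\,\bg)\ge\frac{tRP}{1+P}-o(RP).
\end{equation}
\end{lem}

\noindent{\sc Proof.} Put $I(u)=I(\mu;\sqrt u\,\mu+\xi\,|\,\bg)$. As the Gaussian law maximizes entropy, $I(t)\le\frac R2\log(1+tP)+o(RP)$. By concavity of $I$,
$$
\frac{1-t}{2t}\,\mmse(\sqrt t\,\mu\,|\,\bg)\ge I(1)-I(t)\ge\frac R2\log\frac{1+P}{1+tP}-o(RP),
$$
and the logarithm is at least $(1-t)P/(1+P)$. \epr

The first prior is suited to the $\ell_0$ constraint.

\begin{lem}\label{LEM:A}
Fix $P>0$ and $\tau\in(0,1)$. Assume that $N\to\infty$, $k=O(R)$ and
$$
c:=\frac R{2k}\log(1+P)\le\frac{\log N}{1+2\tau}.
$$
Let $v_l=(1+P)^{1-l/k}$, $\beta_l^2=v_{l-1}-v_l$ and $\mu=\sum_{l=1}^k\beta_lg_{l,j_l}$, where the $j_l$ are independent and uniform on $\{1,\dots,N\}$. Then \eqref{mm} holds.
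\end{lem}

\noindent{\sc Proof.} Clearly $\E|\mu|^2=RP$. Let $Z_l=Y-\sum_{i<l}\beta_ig_{i,j_i}$, and let $\bg_l$ be the $l$th block. Since $j_l$ is independent of $\bg$ and of the other indices, the chain rule gives
$$
I(\mu;Y\,|\,\bg)\ge\sum_lI(j_l;Z_l\,|\,\bg_l).
$$
Now $Z_l$ is the sum of $\beta_lg_{l,j_l}$ and of a $\cN(0,v_lI_R)$ vector independent of $(j_l,\bg_l)$. Let $L_j$ be the ratio of the densities of $\cN(\beta_lg_{l,j},v_lI_R)$ and $\cN(0,v_{l-1}I_R)$ at $Z_l$, and write $L=L_{j_l}$. For $j\ne j_l$, the conditional mean of $L_j$ given $(j_l,g_{l,j_l},Z_l)$ is $1$. By Jensen's inequality,
$$
I(j_l;Z_l\,|\,\bg_l)=\E\log\frac{L}{N^{-1}\sum_jL_j}\ge\E\log L-\E\log(1+L/N).
$$

Put $r^2=v_l/v_{l-1}=e^{-2c/R}$. Then $\log L-c$ is a sum of $R$ independent copies of $\frac12(A^2-B^2)$, where $A,B$ are standard Gaussian with correlation $r$. Each copy is distributed as $\sqrt{1-r^2}$ times a product of two independent standard Gaussian variables. Hence $\E\log L=c$ and
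$$
\E L^\tau=e^{\tau c}\big(1-\tau^2(1-r^2)\big)^{-R/2}\le e^{\tau c}\,r^{-\tau^2R}=e^{\tau(1+\tau)c}.
$$
As $\log(1+z)\le z^\tau/\tau$, we get $\E\log(1+L/N)\le\tau^{-1}N^{-\tau^2/(1+2\tau)}\to0$. Thus $I(\mu;Y\,|\,\bg)\ge kc-o(k)$, which gives \eqref{cap}. Lemma~\ref{LEM:info} concludes the proof. \epr

For the $\ell_1$ constraint, the selected columns have to be positively correlated. We obtain such a prior by quantizing a Gaussian vector.

\begin{lem}\label{LEM:B}
Let $\ell=\sqrt{2\log N}$. Assume that $N\to\infty$, $R/\ell^2\to\infty$, and that $P=k\ell^2/R$ stays bounded. Put $\beta=\ell/\sqrt{1+P}$. There are random indices $j_1,\dots,j_k$, whose law depends on $\bg$, such that $\mu=\beta\sum_lX_{l,j_l}$ satisfies $\E|\mu|^2=(1+o(1))RP$ and \eqref{mm}.
\end{lem}

\noindent{\sc Proof.} Let $Y^*\sim\cN(0,(1+P)I_R)$ be independent of $\bg$, and put $u=Y^*/|Y^*|$. Let $j_l$ maximize $\langle g_{l,j},u\rangle$ over $j$, and write $J=(j_1,\dots,j_k)$.

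\emph{Moments.} Given $Y^*$, the vectors $g_{l,j_l}$ are independent and distributed as $\zeta u+Z$. Here $\zeta$ is the maximum of $N$ standard Gaussian variables, and $Z\sim\cN(0,I_R-uu^\top)$ is independent of $\zeta$. Recall that $\zeta/\ell\to1$ in $L^2$. We have $\E[X_{l,j_l}\,|\,Y^*]=\chi u$, where
$$
\chi=\E\frac{\zeta}{\sqrt{\zeta^2+|Z|^2}}=(1+o(1))\frac\ell{\sqrt R}.
$$
Indeed, the ratio of the integrand to $\ell/\sqrt R$ tends to $1$ in probability and is bounded in $L^2$. It follows that
$$
\E|\mu|^2=\beta^2k\big(1+(k-1)\chi^2\big)=(1+o(1))RP,\qquad\E\langle\mu,Y^*\rangle=\beta k\chi\,\E|Y^*|=(1+o(1))RP .
$$
Hence $\E|Y^*-\mu|^2=R+o(RP)$. Similarly, $S_J=\sum_lg_{l,j_l}$ satisfies
$$
\E|S_J|^2\ge k(R-1)+k^2(\E\zeta)^2=kR(1+P)-o(kRP),
$$
where we used that $RP=k\ell^2\to\infty$.

\emph{Entropy.} Put $\alpha=P/(2k(1+P))$. For each deterministic $J'$ we have $\E e^{\alpha|S_{J'}|^2}=(1+P)^{R/2}$. By the Gibbs variational principle and Jensen's inequality, the conditional entropy of $J$ satisfies
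$$
H(J\,|\,\bg)\le\E\log\sum_{J'}e^{\alpha|S_{J'}|^2}-\alpha\E|S_J|^2\le k\log N+\frac R2\log(1+P)-\frac{RP}2+o(RP).
$$
The first and third terms on the right cancel. Let $Q$ be the law of $Y^*$ given $(\bg,J)$. Since $J$ is a function of $(\bg,Y^*)$,
$$
\E\,\cK\big(Q,\cN(\mu,I_R)\big)=H(J\,|\,\bg)-\frac R2\log(1+P)+\frac12\big(\E|Y^*-\mu|^2-R\big)\le o(RP).
$$
By Talagrand's inequality, we can construct $Y=\mu+\xi$, with $\xi\sim\cN(0,I_R)$ independent of $(\bg,J)$, in such a way that $\E|Y-Y^*|^2=o(RP)$.

\emph{Information.} Given $\bg$, let $e^{f}$ be the density of $Y$ with respect to $\cN(0,I_R)$, that is, $f(y)=\log\E[e^{\langle y,\mu\rangle-|\mu|^2/2}\,|\,\bg]$. The function $f$ is convex, $\nabla f(Y)=\E[\mu\,|\,Y,\bg]$, and
$$
I(\mu;Y\,|\,\bg)=\tfrac12\E|\mu|^2-\E f(Y).
$$
By convexity and the Cauchy--Schwarz inequality,
$$
\E f(Y)\le\E f(Y^*)+\big(\E|\mu|^2\,\E|Y-Y^*|^2\big)^{1/2}=\E f(Y^*)+o(RP).
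$$
Since $e^f$ is a density, $\E f(Y^*)\le\cK(\cN(0,(1+P)I_R),\cN(0,I_R))=\frac R2(P-\log(1+P))$. This proves \eqref{cap}, and Lemma~\ref{LEM:info} applies. \epr

\subsection{Proof of Theorem~\ref{TH:low}}\label{sub:low}

The upper bounds follow from Theorem~\ref{TH:up}. For the lower bounds, we pass to a subsequence along which $h\to h_0$ and $a\to a_0$ in $[0,\infty]$. Let $N=[M/(s\wedge\rho)]$, so that $\ell=\sqrt{2\log N}$ satisfies $\ell\le\lambda$ and $\ell\sim\lambda$. In each case below we have $k\le s\wedge\rho$ eventually. Then $kN\le M$, and we complete the dictionary with zero columns.

Suppose that $\kappa\mu\in T(s,\rho)$ almost surely, for some $\kappa\in(0,1]$. Then $d(\sqrt t\,\mu,T(s,\rho))\le\sqrt t\,(1-\kappa)|\mu|$. Bounding the minimax values from below by Bayes risks and averaging over $\bg$, we get
\begin{equation}\label{bayes}
\cA^*\ge\mmse(\sqrt t\,\mu\,|\,\bg)-t(1-\kappa)^2\E|\mu|^2,\qquad\text{and}\qquad\cR^*\ge\mmse(\sqrt t\,\mu\,|\,\bg)\ \text{ if }\kappa=1 .
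\end{equation}
We always let $t\to1$ after taking the limit along the sequence.

\medskip
\underline{Case (1): $a_0=\infty$, $h_0>0$.} Fix $P$ and $\tau$ with $(1+2\tau)\log(1+P)<h_0$, and let $k=\lceil(1+2\tau)R\log(1+P)/\ell^2\rceil$. Then $k\le s$ eventually, and $k=O(1+R/\lambda^2)$, which is $O(R)$ and $o(\rho)$. Take the prior of Lemma~\ref{LEM:A}. By Gaussian concentration, $\max|g_{l,j}|\le\sqrt R+2\sqrt{\log(kN)}$ with probability at least $1-1/(kN)$. On this event, the coefficients of $\mu$ have $\ell_1$ norm at most
$$
\sqrt{kP}\,\max|g_{l,j}|=O\Big(\sqrt{(1+R/\lambda^2)(R+\lambda^2)}\Big)=O(\lambda+R/\lambda)=o(\rho).
$$
The complementary event contributes $o(R)$ to the left side of \eqref{mm}, because a Bayes risk never exceeds $R$. Thus $\liminf\cR^*/R\ge P/(1+P)$. Letting $\log(1+P)\to h_0$, we obtain $\cA^*\ge\cR^*\ge(1-o(1))R(1-e^{-h})$. Both $\Psi_\cR$ and $\Psi_\cA$ are at most $R(1-e^{-h})$, so (i) holds.

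\medskip
\underline{Case (2): $0<a_0<\infty$, $h_0>0$.} Here $R/\lambda^2=\rho/(a\lambda)\to\infty$. Fix $y\in(0,1)$ with $P_0=y/(1-y)<h_0$, and let $k=[RP_0/\ell^2]$. Then $k\le s$ eventually, $k=O(\rho/\lambda)$ and $P\to P_0$. The coefficients of the prior of Lemma~\ref{LEM:B} have $\ell_1$ norm $k\beta$, and $\rho/(k\beta)\to a_0\sqrt{1-y}/y$. Using \eqref{bayes} with $\kappa=1\wedge\rho/(k\beta)$, we get
$$
\liminf\frac{\cA^*}R\ge y-\frac y{1-y}\Big(1-\frac{a_0\sqrt{1-y}}y\Big)_+^2=G_y(a_0).
$$
If $y<F(a_0)$, then $\kappa=1$ eventually and $\liminf\cR^*/R\ge y$. When $h_0=\infty$, all values of $y$ are allowed, and (i) follows. When $h_0<\infty$, we obtain
$$
\liminf\frac{\cA^*}R\ge\liminf\frac{\cR^*}R\ge\frac{h_0}{1+h_0}\wedge F(a_0).
$$
This gives (ii), since $h/(1+h)\ge\frac34(1-e^{-h})$, and $F\ge G/3$ by \eqref{FG}.

\medskip
\underline{Case (3): $h_0\wedge a_0=0$.} Fix $K\ge1$ and let $k=s\wedge[K\rho/\lambda]$. Then $P\le h\wedge Ka\to0$ and $R/\ell^2=k/P\to\infty$. Thus Lemma~\ref{LEM:B} applies, with $RP\sim k\lambda^2$ and $k\beta\le k\lambda$.

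For $K=1$ we can take $\kappa=1$, and $\cR^*\ge(1-o(1))(s\lambda^2\wedge\rho\lambda)\ge(1-o(1))\Psi_\cR$. For general $K$, take $\kappa=1\wedge\rho/(k\lambda)$. Since $k\lambda^2\le KR\phi$, \eqref{bayes} gives
$$
\cA^*\ge k\,p_\lambda(\rho/k)-o(R\phi).
$$
If $k=s$, the main term equals $R\phi$. Otherwise it equals $(2-1/K+o(1))\rho\lambda$, and $2\rho\lambda\ge R\phi$. Letting $K\to\infty$, we conclude that $\cA^*\ge(1-o(1))R\phi\ge(1-o(1))\Psi_\cA$. \epr

\end{document}
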